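\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cub}[2]{\Big(\frac{#1}{#2}\Big)_3}

\begin{document}

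\title{Non-vanishing for $L$-functions of characters of any fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann Hypothesis for Dirichlet $L$-functions, we prove that
$L(1/2,\chi)\neq0$ for more than $3.18\%$ of the primitive cubic Dirichlet
characters $\chi$. Assuming it for Dedekind zeta functions, we obtain the same
proportion for Hecke characters of any order $r\geq3$ over any number field,
and also for those of prime conductor.

For these families the one-level density is in general available only with
support in $(-1,1)$, where it yields no non-vanishing. We overcome this with a
test function that depends on the character through short sums over primes.
The proof uses no moment of $L$-values and no information on the distribution
of root numbers. For this reason the proportion is independent of the order
and of the field.
\end{abstract}

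\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of non-vanishing results}

Chowla's conjecture asserts that no Dirichlet $L$-function vanishes at
$s=1/2$. For quadratic characters, Soundararajan \cite{Sou} obtained a
proportion $7/8$ of non-vanishing, and \"Ozl\"uk and Snyder \cite{OS} obtained
$15/16$ under the Generalized Riemann Hypothesis (GRH).

For characters of order $r\geq3$, the strongest results need roots of unity in
the ground field. David, de Faveri, Dunn, and Stucky \cite{DDDS} proved
unconditionally that at least $14\%$ of the $L$-functions in a thin family of
cubic characters over $\Q(\omega)$, where $\omega=e^{2\pi i/3}$, are non-zero
at the central point. David and G\"ulo\u{g}lu \cite{DG} had earlier obtained
$2/13$ for this family under GRH. Unconditional positive proportions followed
for quartic characters over $\Q(i)$ \cite{CDD}, and for order $r$ over fields
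containing the $2r$-th roots of unity \cite{DIPP}. These arguments draw
cancellation in sums of Gauss sums from the theory of metaplectic forms.

Much less is known over $\Q$. Baier and Young \cite{BY} proved non-vanishing
for an infinite set of cubic Dirichlet characters, of density zero. Under GRH,
Gao and Zhao \cite{GZ} obtained a positive proportion from upper bounds for
mollified moments. The constants produced by that method are extremely small.
For the full cubic family over $\Q(\omega)$ it gives about $\exp(-e^{101})$
\cite{GY}. For the function field analogue of the family over $\Q$, first
treated by David, Florea, and Lal\'in \cite{DFL}, a recent refinement gives
$\exp(-e^{53})$ \cite{Hong}.

We obtain the proportion
\begin{equation*}
 c_0:=\frac{3-\sqrt5}{24}=0.03183\ldots
\end{equation*}
for every order and every field. We begin with the cubic case.

\begin{theorem}\label{thm:cubic}
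Assume GRH for Dirichlet $L$-functions. Let $\cF_3(X)$ be the set of primitive
cubic Dirichlet characters of conductor at most $X$. Then for any
$\varepsilon>0$ and all sufficiently large $X$,
\begin{equation*}
 \#\{\chi\in\cF_3(X): L(1/2,\chi)\neq0\}\geq(c_0-\varepsilon)\,\#\cF_3(X).
\end{equation*}
\end{theorem}

Equivalently, the Dedekind zeta function is non-zero at $1/2$ for more than
$3.18\%$ of cyclic cubic fields, ordered by discriminant.

The usual treatment of this family assumes GRH for Hecke $L$-functions over
$\Q(\omega)$. We have avoided that assumption because a proof of GRH for
Dirichlet $L$-functions was announced by Alp\"oge in November 2026; see the
account in \cite[\S1]{Sono}. If that proof is confirmed,
Theorem~\ref{thm:cubic} becomes unconditional. We have not examined it, and we
keep GRH as a hypothesis.

\begin{theorem}\label{thm:general}
Assume GRH for Dedekind zeta functions. Let $K$ be a number field and
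$r\geq3$. Let $\cF(X)$ be either
\begin{enumerate}
\item[(i)] the set of primitive Hecke characters of $K$ of order $r$ whose
conductor has norm at most $X$, or
\item[(ii)] the subset of these whose conductor is a prime ideal.
\end{enumerate}
Then for any $\varepsilon>0$ and all $X$ sufficiently large in terms of $K$,
$r$, and $\varepsilon$,
\begin{equation*}
 \#\{\chi\in\cF(X): L(1/2,\chi)\neq0\}\geq(c_0-\varepsilon)\,\#\cF(X).
\end{equation*}
\end{theorem}

In particular, under this hypothesis more than $3.18\%$ of the primes
$p\equiv1\pmod r$ carry a Dirichlet character of order $r$ with non-zero
central value. A proof by moments would have to find cancellation among the
Gauss sums of these characters. For general $r$ we know of no earlier positive
proportion in this family, even under GRH.

Both theorems fall short of \cite{DDDS} in two respects: they are conditional,
and $c_0$ is smaller than $1/7$. We do not expect $c_0$ to be the limit of the
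method.

\subsection{Statement of results on moments}\label{sec:moments}

Fix $K$ and $r$. Let $S$ be a finite set of places of $K$ that contains the
infinite places and those dividing $r$, and such that the ring $\cO_S$ of
$S$-integers is principal. For Theorem~\ref{thm:cubic} we take $K=\Q$ and
$S=\{\infty,3\}$. The letters $\fp,\fq$ denote primes outside $S$. We write
$N$ for the absolute norm and $\ff_\chi$ for the conductor of $\chi$. Put
\begin{equation*}
 \cL:=\log X,\qquad \tau_\fp:=\frac{\log N\fp}{\cL},\qquad
 x_\fp(\chi):=\big(\chi(\fp)+\overline{\chi(\fp)}\big)
 \frac{\tau_\fp}{\sqrt{N\fp}}.
\end{equation*}
Let $\cB(s)$ be the set of real functions of bounded variation on $[0,\infty)$
that vanish on $(s,\infty)$. For such functions define
\begin{equation*}
 T(f):=\sum_\fp x_\fp(\chi)f(\tau_\fp),\qquad
 T^*(f_1,\dots,f_k):=\sum_{\substack{\fp_1,\dots,\fp_k\\ \text{distinct}}}
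 \prod_{i=1}^k x_{\fp_i}(\chi)f_i(\tau_{\fp_i}).
\end{equation*}
These are real-valued functions of $\chi$.

By a \emph{family} we mean a choice, for each large $X$, of a probability
measure on the primitive finite order Hecke characters $\chi$ of $K$ with
$\chi^2\neq1$ and $X<N\ff_\chi\leq2X$. We write $\E$ for the expectation. The
family is \emph{orthogonal up to $\sigma$} if
\begin{equation}\label{orth}
 \E\,T^*(f_1,\dots,f_k)\to0\qquad(X\to\infty)
\end{equation}
whenever $1\leq k\leq3$, $f_i\in\cB(s_i)$, and $s_1+\dots+s_k<\sigma$.

Our main tool is the following criterion.

\begin{prop}\label{prop:criterion}
Assume GRH for the finite order Hecke $L$-functions of $K$. If a family is
orthogonal up to $\sigma\in(0,1]$, then for every $a>0$,
\begin{equation}\label{criterion}
 \liminf_{X\to\infty}\E\,\one_{L(1/2,\chi)\neq0}
 \geq\frac1{1+2a}\Big(1-\frac1\sigma+\frac{(2a-a^2)\sigma}{12}\Big).
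\end{equation}
\end{prop}

\begin{remark}
Letting $a\to0$ recovers the bound $1-1/\sigma$ given by the one-level
density, which is never positive for $\sigma\leq1$. With $a=1$, the right side
of \eqref{criterion} is positive as soon as $\sigma>4\sqrt3-6=0.928\ldots$.
\end{remark}

The next two results show that our families are orthogonal up to $1$. In both,
$1\leq k\leq3$, $f_i\in\cB(s_i)$, and $s:=s_1+\dots+s_k\leq1$.

\begin{prop}\label{prop:cubic}
Assume GRH for Dirichlet $L$-functions. Let $F$ be smooth and compactly
supported in $(1,2)$. Summing over primitive cubic Dirichlet characters
$\chi$, of conductor $q_\chi$, we have
\begin{equation*}
 \sum_\chi F(q_\chi/X)\,T^*(f_1,\dots,f_k)\ll X^{(1+s)/2+\varepsilon}.
\end{equation*}
\end{prop}

\begin{prop}\label{prop:general}
Assume GRH for Dedekind zeta functions. For either family in
Theorem~\ref{thm:general}, the set $\cF(2X)\setminus\cF(X)$ has $\gg X/\log X$
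elements for large $X$, and
\begin{equation*}
 \sum_{\chi\in\cF(2X)\setminus\cF(X)}T^*(f_1,\dots,f_k)
 \ll X^{(1+s)/2+\varepsilon}.
\end{equation*}
\end{prop}

We prove Propositions~\ref{prop:cubic} and \ref{prop:general} in
Sections~\ref{sec:cubic} and \ref{sec:general}.
Proposition~\ref{prop:criterion} and the theorems are proved in
Section~\ref{sec:test}.

\section{High level sketch}

\subsection{The argument}

This subsection is heuristic and is not used in the proofs. Write the
non-trivial zeros of $L(s,\chi)$ as $\frac12+2\pi i\gamma/\cL$, so that the
$\gamma$ near $0$ have mean spacing one. The one-level density with support in
$(-1,1)$ gives
\begin{equation*}
 \E\sum_\gamma\Big(\frac{\sin\pi\gamma}{\pi\gamma}\Big)^2\approx1.
\end{equation*}
Suppose that every $L$-function in the family vanished at $1/2$. The central
zeros would then account for the whole of this mean. Each would be simple, and
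every other $\gamma$ would be an integer. Hence
$\sum_\gamma\sin(\pi\gamma)/(\pi\gamma)$ would equal $1$ for every $\chi$.
But this statistic has Fourier support in $[-\frac12,\frac12]$, so we can just
compute its variance, which is $\frac14$.

To make the contradiction quantitative, let the test function depend on
$\chi$:
\begin{equation*}
 P_\chi(x)=\int_{-1/2}^{1/2}
 \Big(1+a\sum_{N\fp\leq X^{1/2-|u|}}x_\fp(\chi)\Big)e^{2\pi iux}\,du.
\end{equation*}
The higher the frequency $u$, the shorter the prime sum attached to it. After
we apply the explicit formula to $\sum_\gamma P_\chi(\gamma)^2$, each product
of primes that occurs has norm at most $X$, because
\begin{equation*}
 (\tfrac12-|u|)+(\tfrac12-|u'|)+|u-u'|\leq1.
\end{equation*}
So we can compute the mean, and it is $1-(2a-a^2)/12$. It has dropped below
$1$ because $P_\chi$ is large when there are few zeros near the origin.

Write $P_\chi(0)=1+aT$, where $T$ has mean zero. If $L(1/2,\chi)=0$, then
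$\sum_\gamma P_\chi(\gamma)^2\geq1+2aT$. Thus the remaining characters must
contribute at least $(2a-a^2)/12$ to the mean of $1+2aT$. Finally, $1-T$ is a
sum of Fej\'er kernels over the zeros, so $T\leq1$. The remaining characters
therefore have density at least $(2a-a^2)/(12(1+2a))$, whose maximum is $c_0$.

There are precedents for the ingredients. Conrey, Ghosh, and Gonek \cite{CGG}
weight counts of zeros by Dirichlet polynomials to study gaps between zeros.
Hughes and Rudnick \cite{HR} compute Gaussian moments of linear statistics,
and Hughes and Miller \cite{HM} use such moments to bound high orders of
vanishing. Radziwi{\l}{\l} and Soundararajan \cite{RS} weight the one-level
density by powers of a prime sum. Here the coupling between the length of the
prime sum and the frequency allows us to tilt the one-level density without
giving up any of its support.

\subsection{Conventions}

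The letter $\varepsilon$ denotes an arbitrarily small positive number, which
may change from line to line. Implied constants may depend on $\varepsilon$,
$K$, $r$, $S$, and on fixed functions and parameters, but never on $\chi$ or
$X$. Zeros are counted with multiplicity. We put $\chi(\fp)=0$ if $\fp$
divides the modulus of $\chi$, and $\chi^{-1}$ means $\overline\chi$. We write
$e(x)=e^{2\pi ix}$ and $\delta:=\log\cL/\cL$.

\section{Preliminaries}

In this section we assume GRH for the finite order Hecke $L$-functions of $K$.

\subsection{Sums over primes}

If $\xi$ is a non-principal finite order character whose modulus has norm $q$,
then by \cite[Theorem~5.15]{IK},
\begin{equation}\label{grh}
 \sum_{N\fp\leq y}\xi(\fp)\log N\fp\ll y^{1/2}\log^2(2qy)\qquad(y\geq1).
\end{equation}
Let $\chi$ be primitive of finite order, with $\chi^2\neq1$ and
$X<N\ff_\chi\leq2X$. Uniformly in $y\geq1$,
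\begin{equation}\label{mertens}
 \sum_{N\fp\leq y}\chi(\fp)^2\frac{\log N\fp}{N\fp}\ll\log\cL,\qquad
 \sum_{N\fp\leq y}|\chi(\fp)|^2\frac{\log N\fp}{N\fp}=\log y+O(\log\cL).
\end{equation}
For the first estimate, bound the terms with $N\fp\leq\cL^4$ trivially and
apply \eqref{grh} to the rest. The second follows from Mertens' estimate and
$\sum_{\fp\mid\ff_\chi}(\log N\fp)/N\fp\ll\log\cL$. By \eqref{mertens} and
partial summation, for fixed $f\in\cB(1)$,
\begin{equation}\label{diagonal}
 U(f):=\sum_\fp x_\fp(\chi)^2f(\tau_\fp)
 =2\int_0^\infty\tau f(\tau)\,d\tau+O(\delta).
\end{equation}

\subsection{The explicit formula}

For $0<t,t'\leq\frac12$ let
\begin{equation*}
 k_t(x):=\int_{-t}^te(ux)\,du=\frac{\sin2\pi tx}{\pi x},\qquad
 h_{t,t'}:=\one_{[-t,t]}*\one_{[-t',t']}.
\end{equation*}
The even function $h_{t,t'}$ is the Fourier transform of $k_tk_{t'}$. It
equals $2\min(t,t')$ for $|\tau|\leq|t-t'|$, vanishes for $|\tau|\geq t+t'$,
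and is linear in between. We regard it as an element of $\cB(t+t')$.

\begin{lemma}\label{lem:explicit}
Let $\chi$ be as in \eqref{mertens}, and write the non-trivial zeros of
$L(s,\chi)$ as $\frac12+2\pi i\gamma/\cL$. For fixed $t,t'$,
\begin{equation*}
 \sum_\gamma k_t(\gamma)k_{t'}(\gamma)=2\min(t,t')-T(h_{t,t'})+O(\delta).
\end{equation*}
\end{lemma}

\begin{proof}
Put $\phi=k_tk_{t'}$ and $h=h_{t,t'}$. Since $\phi(x)\ll(1+x^2)^{-1}$ and $h$
is continuous with compact support, the explicit formula
\cite[Theorem~5.12]{IK} extends to $\phi$ by smoothing $h$ and passing to the
limit. It gives
\begin{align*}
 \sum_\gamma\phi(\gamma)
 &=\frac1\cL\int_{-\infty}^\infty\phi(x)
   \big(\log N\ff_\chi+O(\log(2+|x|))\big)\,dx\\
 &\quad-\sum_\fp\sum_{j\geq1}2\Re\big(\chi(\fp)^j\big)
   \frac{\tau_\fp}{(N\fp)^{j/2}}h(j\tau_\fp)+O(\cL^{-1}),
\end{align*}
where the last error accounts for the primes in $S$. The first term is
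$h(0)+O(\cL^{-1})$. The terms with $j=1$ give $-T(h)$. Those with $j=2$ give
$O(\delta)$ by \eqref{mertens} and partial summation, and those with $j\geq3$
give $O(\cL^{-1})$.
\end{proof}

\subsection{The first three moments}

\begin{lemma}\label{lem:moments}
Consider a family that is orthogonal up to $\sigma\leq1$, and let
$f_i\in\cB(s_i)$.
\begin{enumerate}
\item[(a)] If $s_1<\sigma$, then $\E\,T(f_1)=o(1)$.
\item[(b)] If $s_1+s_2<\sigma$, then
$\E\,T(f_1)T(f_2)=2\int_0^\infty\tau f_1(\tau)f_2(\tau)\,d\tau+o(1)$.
\item[(c)] If $s_1+s_2+s_3<\sigma$ and $\E|T(f_i)|\ll1$ for each $i$, then
$\E\,T(f_1)T(f_2)T(f_3)=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \eqref{orth} with $k=1$. Part (b) follows from \eqref{orth},
\eqref{diagonal}, and the identity $T(f_1)T(f_2)=T^*(f_1,f_2)+U(f_1f_2)$. For
(c) we use
\begin{align*}
 T(f_1)T(f_2)T(f_3)&=T^*(f_1,f_2,f_3)+U(f_1f_2)T(f_3)+U(f_1f_3)T(f_2)\\
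 &\quad+U(f_2f_3)T(f_1)-2\sum_\fp x_\fp(\chi)^3(f_1f_2f_3)(\tau_\fp).
\end{align*}
The last sum is $O(\cL^{-3})$. Each factor $U$ is a constant plus $O(\delta)$,
so each term $U\cdot T$ has mean $o(1)$, by (a) and the hypothesis on
$\E|T(f_i)|$.
\end{proof}

\section{Cubic characters: proof of Proposition~\ref{prop:cubic}}
\label{sec:cubic}

The Gauss sum of the cubic symbol modulo a rational integer is trivial, a fact
exploited in \cite{BY}. As a result, Poisson summation over the family leads
back to sums of Dirichlet characters over primes, to which \eqref{grh}
applies.

\subsection{The cubic symbol}

In this section $N$ and $\Tr$ are the norm and trace of $\Q(\omega)$. Put
$\lambda=\sqrt{-3}$ and $\check e(z)=e(z+\overline z)$. For
$0\neq v\in\Z[\omega]$ and a positive integer $m$ coprime to $3$, let
\begin{equation*}
 \xi_v(m):=\cub vm.
\end{equation*}
This is multiplicative in $v$ and in $m$. If $t\in\Z$ is coprime to $m$, then
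$\xi_t(m)$ equals its complex conjugate, so $\xi_t(m)=1$. Since
$\lambda^2=-3$, also $\xi_\lambda(m)=1$. Cubic reciprocity and its supplement
\cite[Chapter~9]{IR} give $\xi_\omega(m)=\omega^{(m^2-1)/3}$, and
$\xi_n(m)=(\frac mn)_3$ for $n\equiv1\pmod3$.

Hence $\xi_v$ is a Dirichlet character modulo $9N(v)$ whose cube is principal.
Any prime $\ell\neq3$ that divides $N(v)$ exactly once divides its conductor.
So if $\xi_v$ is induced by a given primitive character $\xi$ of conductor
$q$, then $N(v)$ is a divisor of $3q$ times a squarefull number. It follows
that
\begin{equation}\label{exceptional}
 \#\{v\neq0:N(v)\leq V,\ \xi_v\text{ is induced by }\xi\}
 \ll V^{1/2}(qV)^\varepsilon.
\end{equation}

For every prime $p\neq3$ and every $y\in\Z[\omega]$ we have
\begin{equation}\label{gauss}
 \sum_{x\bmod p\Z[\omega]}\cub xp^{\pm1}\check e\Big(\frac{xy}p\Big)
 =p\cub yp^{\mp1}.
\end{equation}
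Indeed, the symbol is primitive modulo $p\Z[\omega]$, so it is enough to take
$y=1$. Replace $x$ by $tx$ and average over $t\in(\Z/p\Z)^\times$. The sum
becomes $p/(p-1)$ times the sum of the symbol over the $x$ with $p\mid\Tr x$.
These $x$ are the rational multiples of $\lambda$ modulo $p$, and the symbol
equals $1$ on the $p-1$ non-zero ones.

\subsection{Poisson summation}

Let
$\widetilde F(t):=\int_\C F(|z|^2)\,\check e(-z\sqrt{t/27})\,dA(z)$, where
$dA$ is Lebesgue measure. Its Mellin transform
$\Phi(w)=\int_0^\infty\widetilde F(t)t^{w-1}dt$ is holomorphic for $\Re w>0$
and decays rapidly on vertical lines.

\begin{lemma}\label{lem:poisson}
Let $m=p_1\cdots p_k$ be a product of $k\geq1$ distinct primes other than $3$.
Let $\Psi(x)=\prod_i(\frac x{p_i})_3^{\epsilon_i}$ with $\epsilon_i=\pm1$. For
$Y>0$,
\begin{equation*}
 \sum_{n\equiv1\ (3)}\Psi(n)F\Big(\frac{N(n)}Y\Big)
 =\frac{2Y}{9\sqrt3\,m}\sum_{0\neq y\in\Z[\omega]}
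 e\Big(\frac{m\Tr(y/\lambda)}3\Big)\overline{\Psi(y)}\,
 \widetilde F\Big(\frac{N(y)Y}{m^2}\Big).
\end{equation*}
\end{lemma}

\begin{proof}
The lattice $3m\Z[\omega]$ has covolume $9\sqrt3\,m^2/2$, and its dual with
respect to $\check e(zz')$ is $(3m\lambda)^{-1}\Z[\omega]$. By Poisson
summation, the left side equals
\begin{equation*}
 \frac{2Y}{9\sqrt3\,m^2}\sum_{y\in\Z[\omega]}
 \widetilde F\Big(\frac{N(y)Y}{m^2}\Big)
 \sum_{\substack{n\bmod 3m\\ n\equiv1\ (3)}}
 \Psi(n)\,\check e\Big(\frac{ny}{3m\lambda}\Big).
\end{equation*}
Write $n=m^2+3\lambda x$, with $x$ running modulo $m$. Since
$\Psi(3\lambda)=1$, the inner sum is
$\check e(my/(3\lambda))\sum_x\Psi(x)\check e(xy/m)$. The last sum factors
over the $p_i$ by the Chinese remainder theorem, and the symbols
$\xi_{p_i}(p_j)$ that arise all equal $1$. By \eqref{gauss} it equals
$m\overline{\Psi(y)}$, which vanishes at $y=0$.
\end{proof}

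\subsection{Sums over distinct primes}

Put $M=X^s$ and $c_i(p)=f_i(\tau_p)\tau_p/\sqrt p$, and fix signs
$\epsilon_1,\dots,\epsilon_k$. Let $\xi$ be a Dirichlet character modulo $q$
whose cube is principal, and let $\eta\in\{1,\chi_{-3}\}$. Define
\begin{equation*}
 R(\xi,\eta,z):=\sum_{\substack{p_1,\dots,p_k\neq3\\ \text{distinct}}}
 \prod_{i=1}^kc_i(p_i)\,\xi(p_i)^{\epsilon_i}\eta(p_i)\,p_i^z.
\end{equation*}

\begin{lemma}\label{lem:R}
Let $0\leq\Re z\leq2$. Then $R(\xi,\eta,z)\ll M^{1/2+\Re z}$. If $\xi$ is
non-principal, then
\begin{equation*}
 R(\xi,\eta,z)\ll M^{\Re z}(qX)^\varepsilon(1+|z|)^3.
\end{equation*}
\end{lemma}

\begin{proof}
The first bound is trivial. For the second, remove the distinctness condition
by inclusion--exclusion. This writes $R$ as a linear combination of products
indexed by the partitions of $\{1,\dots,k\}$, with one sum over a single prime
for each block.

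The characters $\xi^{\pm1}\eta$ are non-principal, since their squares are. So
by \eqref{grh} and partial summation, a block $\{i\}$ contributes
$\ll X^{s_i\Re z}(qX)^\varepsilon(1+|z|)$. For a block $I$ with at least two
elements, $\prod_{i\in I}c_i(p)\ll1/p$. Such a block therefore contributes
$\ll X^\varepsilon\prod_{i\in I}X^{s_i\Re z}$ trivially.
\end{proof}

\subsection{Completion of the proof}

The primitive cubic Dirichlet characters are parametrized by pairs
$(\psi,n)\neq(1,1)$; see \cite[Lemma~2.1]{BY} for conductors coprime to $3$.
Here $\psi$ is trivial or is one of the two cubic characters modulo $9$, and
$n\equiv1\pmod3$ has squarefree norm. The corresponding character agrees with
$\psi\xi_n$ on integers coprime to $3$. Its conductor is $N(n)$ if $\psi=1$,
and $9N(n)$ otherwise.

Expand each $x_{p_i}(\chi)$ into its two terms, and fix the resulting signs
and $\psi$. It suffices to prove, with $X'=X$ or $X/9$, that
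\begin{equation}\label{goal}
 \Sigma:=\sum_{n\equiv1\ (3)}\mu^2(N(n))F\Big(\frac{N(n)}{X'}\Big)
 R(\psi\xi_n,1,0)\ll X^\varepsilon(XM)^{1/2}.
\end{equation}

Write $\mu^2(N(n))=\sum_{d\mid n}\rho(d)$, where $d\equiv1\pmod3$ and $\rho$
is multiplicative. The local generating polynomial of $\rho$ is $1-x$ at an
inert prime. At a pair of conjugate split primes it is
\begin{equation*}
 (1+x+y)(1-x)(1-y)=1-x^2-y^2-xy+x^2y+xy^2.
\end{equation*}
Thus $|\rho(d)|\leq1$, and $\rho(d)=0$ unless $N(d)$ is squarefull. With
$Y=X'/N(d)$ we have
\begin{equation*}
 \Sigma=\sum_{N(d)\leq2X'}\rho(d)\Sigma_d,\qquad
 \Sigma_d:=\sum_{n\equiv1\ (3)}F\Big(\frac{N(n)}Y\Big)
 R(\psi\xi_d\xi_n,1,0).
\end{equation*}

We bound $\Sigma_d$ in two ways. By \eqref{exceptional}, the character
$\psi\xi_d\xi_n$ is principal for $\ll X^\varepsilon Y^{1/2}$ of the $n$ in
the sum. So Lemma~\ref{lem:R} gives
\begin{equation}\label{direct}
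 \Sigma_d\ll X^\varepsilon\big(Y+(YM)^{1/2}\big).
\end{equation}

Alternatively, open $R$ and apply Lemma~\ref{lem:poisson} to the sum over $n$.
Since $\Tr(y/\lambda)\in\Z$, for $3\nmid m$ we may write
$e(m\Tr(y/\lambda)/3)=\sum_\eta\alpha_{y,\eta}\eta(m)$, where
$\eta\in\{1,\chi_{-3}\}$ and $|\alpha_{y,\eta}|\leq1$. Mellin inversion then
gives
\begin{equation*}
 \Sigma_d=\frac{2Y}{9\sqrt3}\sum_{y\neq0}\sum_\eta
 \frac{\alpha_{y,\eta}}{2\pi i}\int_{(c_y)}
 \frac{\Phi(w)}{(N(y)Y)^w}\,R(\psi\xi_d\overline{\xi_y},\eta,2w-1)\,dw,
\end{equation*}
where we may choose $c_y>0$ separately for each $y$.

If $\psi\xi_d\overline{\xi_y}$ is non-principal, take $c_y=1+\varepsilon$. By
the second bound of Lemma~\ref{lem:R}, with $\varepsilon/2$ in place of
$\varepsilon$, these $y$ contribute $\ll X^{3\varepsilon}M$. For the other $y$
take $c_y=\frac12+\varepsilon$. By \eqref{exceptional}, the sum of
$N(y)^{-1/2-\varepsilon}$ over them is $\ll X^\varepsilon$. By the first bound
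of Lemma~\ref{lem:R}, they contribute $\ll X^{3\varepsilon}(YM)^{1/2}$. Hence
\begin{equation}\label{dual}
 \Sigma_d\ll X^\varepsilon\big(M+(YM)^{1/2}\big).
\end{equation}

Since $\min(Y,M)\leq(YM)^{1/2}$, the bounds \eqref{direct} and \eqref{dual}
give $\Sigma_d\ll X^\varepsilon(XM/N(d))^{1/2}$. The sum of $N(d)^{-1/2}$ over
the $d$ of squarefull norm at most $2X$ is $\ll X^\varepsilon$. This proves
\eqref{goal}, and with it Proposition~\ref{prop:cubic}. \qed

\section{General order: proof of Proposition~\ref{prop:general}}
\label{sec:general}

Since $\cO_S$ is principal, the id\`ele class group of $K$ is
\begin{equation*}
 \Big(\prod_{v\in S}K_v^\times\times\prod_\fq\cO_\fq^\times\Big)
 \Big/\cO_S^\times.
\end{equation*}
Let $d\mid r$. A Hecke character with $\chi^d=1$ is therefore a collection of
characters $\chi_v$ of these factors, almost all trivial and all killed by
$d$, whose product is trivial on $\cO_S^\times$.

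Suppose that $\fq$ splits completely in $K(\mu_r,(\cO_S^\times)^{1/r})$. Then
$(\cO_K/\fq)^\times$ has a character of order $r$, and this character is
trivial on $\cO_S^\times$. It defines a Hecke character of order $r$ and
conductor $\fq$. The Chebotarev density theorem now gives the lower bound for
the size of both families.

Let $\fp_1,\dots,\fp_k$ be distinct primes of norm at most $X$, let
$\epsilon_i=\pm1$, and write $\chi(\fa):=\prod_i\chi(\fp_i)^{\epsilon_i}$. We
claim that
\begin{equation}\label{pointwise}
 \sum_{\chi\in\cF(2X)\setminus\cF(X)}\chi(\fa)\ll X^{1/2+\varepsilon}.
\end{equation}
This implies the proposition, because
$\sum_{N\fp\leq X^{s_i}}(N\fp)^{-1/2}\ll X^{s_i/2}$. By M\"obius inversion it
suffices to prove \eqref{pointwise} with the condition that $\chi$ has order
$r$ replaced by $\chi^d=1$, for each $d\mid r$ with $d>1$.

Let $x$ generate $\prod_i\fp_i^{\epsilon_i}\cO_S$. Only characters unramified
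at every $\fp_i$ contribute. For these, triviality on the principal id\`ele
$x$ gives
$\chi(\fa)=\prod_{v\neq\fp_1,\dots,\fp_k}\overline{\chi_v}(x)$. For a
$\fq$-adic unit $y$, let $\nu_\fq(y)$ be the number of solutions of
$z^d\equiv y\pmod\fq$. As $\fq\nmid d$, each $\chi_\fq$ factors through the
residue field, and $\sum_{\chi_\fq}\overline{\chi_\fq}(y)=\nu_\fq(y)$.

We detect triviality on $\cO_S^\times$ by averaging over a set $\mathcal U$ of
representatives for the finite group $\cO_S^\times/(\cO_S^\times)^d$. For
$\Re w>1$ this gives
\begin{equation}\label{series}
 \sum_{\chi^d=1}\frac{\chi(\fa)}{(N\ff_\chi)^w}
 =\frac1{\#\mathcal U}\sum_{u\in\mathcal U}
 \prod_{v\in S}\Big(\sum_{\chi_v}
 \frac{\overline{\chi_v}(ux)}{(N\ff_{\chi_v})^w}\Big)
 \prod_{\fq\neq\fp_1,\dots,\fp_k}
 \Big(1+\frac{\nu_\fq(ux)-1}{(N\fq)^w}\Big),
\end{equation}
where $N\ff_{\chi_v}=1$ for infinite $v$.

Fix $u$ and let $E=K((ux)^{1/d})$. Since $ux$ has valuation $\pm1$ at $\fp_1$,
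we have $[E:K]=d$. The extension is unramified outside $S$ and the $\fp_i$, so
its discriminant is $\ll X^{O(1)}$. For $\fq\neq\fp_1,\dots,\fp_k$, the number
$\nu_\fq(ux)$ counts the primes of $E$ of residue degree one over $\fq$. So
the last product in \eqref{series} equals $H(w)\zeta_E(w)/\zeta_K(w)$, where
$H$ is holomorphic and uniformly bounded for $\Re w\geq\frac12+\varepsilon$.

Under GRH, the quotient $\zeta_E/\zeta_K$ is holomorphic in this half-plane
and is $\ll(X(1+|w|))^\varepsilon$ there \cite[Theorem~5.19]{IK}. The factors
at $S$ are bounded, and the $n$-th coefficient of the series \eqref{series} is
$\ll n^\varepsilon$. Perron's formula now gives \eqref{pointwise} for the
family (i).

For the family (ii), the same averaging over $u$ bounds the sum by
\begin{equation*}
 \ll\sum_{u\in\mathcal U}\Big|\sum_{X<N\fq\leq2X}(\nu_\fq(ux)-1)\Big|.
\end{equation*}
Up to $O(X^{1/2})$, the inner sum is the difference between the numbers of
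prime ideals of $E$ and of $K$ with norm in $(X,2X]$. By the prime ideal
theorem under GRH \cite[Theorem~1.1]{LO}, this is $\ll X^{1/2}\log X$. \qed

\section{Choosing the test function}\label{sec:test}

We now prove Proposition~\ref{prop:criterion}. Fix $a>0$, $0<\theta<\sigma/2$,
and an integer $J\geq2$. For $0\leq j<J$ put $t_j:=\theta(1-j/J)$. For
$1\leq j<J$ put
\begin{equation*}
 I_j:=\Big(\frac{(j-1)\theta}J,\frac{j\theta}J\Big],\qquad
 B_j:=T(\one_{I_j}),\qquad v_j:=2\int_{I_j}\tau\,d\tau.
\end{equation*}
Note that $\one_{I_j}\in\cB(\theta-t_j)$. Define
\begin{equation*}
 P_\chi(x):=k_\theta(x)+a\sum_{j=1}^{J-1}B_j\,k_{t_j}(x),\qquad
 Q(\chi):=\sum_\gamma P_\chi(\gamma)^2.
\end{equation*}
Under GRH every $\gamma$ is real, so every term of $Q(\chi)$ is non-negative.
Below, $o(1)$ refers to $X\to\infty$ with $J$ fixed, and the constants in
$O(1/J)$ are independent of $J$.

\subsection{The mean of $Q$}

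\begin{lemma}\label{lem:Q}
We have $\E\,Q=2\theta-\frac23(2a-a^2)\theta^3+O(1/J)+o(1)$.
\end{lemma}

\begin{proof}
Write $h_{ij}=h_{t_i,t_j}$ and
$D_{ij}=\sum_\gamma k_{t_i}(\gamma)k_{t_j}(\gamma)$. By
Lemma~\ref{lem:explicit},
\begin{equation}\label{Dij}
 D_{ij}=2\min(t_i,t_j)-T(h_{ij})+O(\delta),\qquad h_{ij}\in\cB(t_i+t_j).
\end{equation}
Expanding the square gives
\begin{equation*}
 Q=D_{00}+2a\sum_{j\geq1}B_jD_{0j}+a^2\sum_{i,j\geq1}B_iB_jD_{ij}.
\end{equation*}

Since $2\theta<\sigma$, parts (a) and (b) of Lemma~\ref{lem:moments} give
\begin{equation*}
 \E\,D_{jj}=2t_j+o(1),\qquad \E\,B_j=o(1),\qquad
 \E\,B_iB_j=v_j\one_{i=j}+o(1).
\end{equation*}
In particular $\E|B_j|\ll1$ and $\E|B_iB_j|\ll1$, so the errors $O(\delta)$ in
\eqref{Dij} contribute $o(1)$ to $\E\,Q$. Also
$|D_{ij}|\leq\frac12(D_{ii}+D_{jj})$, which shows that $\E|T(h_{ij})|\ll1$.

In the product $B_jT(h_{0j})$, the supports add up to
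$(\theta-t_j)+(\theta+t_j)=2\theta$. Moreover $h_{0j}=2t_j$ on the interval
$[0,\theta-t_j]$, which contains $I_j$. So Lemma~\ref{lem:moments}(b) gives
\begin{equation*}
 \E\,B_jD_{0j}=-2t_jv_j+o(1).
\end{equation*}
In the product $B_iB_jT(h_{ij})$, the supports add up to
$(\theta-t_i)+(\theta-t_j)+(t_i+t_j)=2\theta$. So
Lemma~\ref{lem:moments}(c) gives
\begin{equation*}
 \E\,B_iB_jD_{ij}=2t_jv_j\one_{i=j}+o(1).
\end{equation*}
Altogether $\E\,Q=2\theta-(2a-a^2)\sum_j2t_jv_j+o(1)$. Finally,
\begin{equation*}
 \sum_{j=1}^{J-1}2t_jv_j=4\int_0^\theta\tau(\theta-\tau)\,d\tau+O(1/J)
 =\frac{2\theta^3}3+O(1/J).\qedhere
\end{equation*}
\end{proof}

\subsection{The value at the central point}

We have $P_\chi(0)=2\theta+aT(g_J)$, where $g_J:=\sum_j2t_j\one_{I_j}$. Let
\begin{equation*}
 g(\tau):=2\max(\theta-\tau,0)=2h_{\theta/2,\theta/2}(\tau)
 \qquad(\tau\geq0).
\end{equation*}
Then $g_J-g\in\cB(\theta)$, and $|g_J-g|\leq2\theta/J$ for $\tau>0$. By
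Lemma~\ref{lem:moments}(b) and the Cauchy--Schwarz inequality,
\begin{equation}\label{approx}
 \E|T(g_J-g)|=O(1/J)+o(1).
\end{equation}
Lemma~\ref{lem:explicit} gives, for every $\chi$ in the family, the one-sided
bound
\begin{equation}\label{onesided}
 T(g)=2\theta-2\sum_\gamma k_{\theta/2}(\gamma)^2+O(\delta)
 \leq2\theta+O(\delta).
\end{equation}

\subsection{Final density computation}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Put $W(\chi):=4\theta^2+4\theta aT(g_J)$. If $L(1/2,\chi)=0$, then
\begin{equation*}
 W(\chi)\leq P_\chi(0)^2\leq Q(\chi).
\end{equation*}
If $L(1/2,\chi)\neq0$, we bound $W(\chi)$ by means of \eqref{onesided}. Since
$Q\geq0$, in both cases
\begin{equation*}
 W(\chi)\leq Q(\chi)+4\theta^2(1+2a)\one_{L(1/2,\chi)\neq0}
 +4\theta a|T(g_J-g)|+O(\delta).
\end{equation*}
Now take expectations. Lemma~\ref{lem:moments}(a) gives
$\E\,W=4\theta^2+o(1)$. Using Lemma~\ref{lem:Q} and \eqref{approx}, and
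dividing by $4\theta^2$, we obtain
\begin{equation*}
 (1+2a)\,\E\,\one_{L(1/2,\chi)\neq0}
 \geq1-\frac1{2\theta}+\frac{(2a-a^2)\theta}6-O(1/J)-o(1).
\end{equation*}
Let $X\to\infty$, then $J\to\infty$, and then $\theta\to\sigma/2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cubic} and \ref{thm:general}]
Take $\sigma=1$ and $a=(\sqrt5-1)/2$. Then $1+2a=\sqrt5$ and
$2a-a^2=(3\sqrt5-5)/2$, so the right side of \eqref{criterion} equals $c_0$.

For Theorem~\ref{thm:general}, give $\cF(2X)\setminus\cF(X)$ the uniform
measure. Its elements satisfy $\chi^2\neq1$, since $r\geq3$. By
Proposition~\ref{prop:general}, this family is orthogonal up to $1$. GRH for
Dedekind zeta functions implies GRH for finite order Hecke $L$-functions, so
Proposition~\ref{prop:criterion} applies. Summing over dyadic ranges proves
the theorem.

For Theorem~\ref{thm:cubic}, recall that $\#\cF_3(X)\sim CX$ for a constant
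$C>0$ \cite{Cohn}. Choose a smooth function $0\leq F\leq1$, compactly
supported in $(1,2)$, with $\int F>1-\varepsilon$. Weight each primitive cubic
character in proportion to $F(q_\chi/X)$. The total weight is
$\sim CX\int F$, so by Proposition~\ref{prop:cubic} this family is orthogonal
up to $1$. Proposition~\ref{prop:criterion} then gives at least
$(c_0(1-\varepsilon)-o(1))CX$ cubic characters with $X<q_\chi\leq2X$ and
$L(1/2,\chi)\neq0$. Summing over dyadic ranges completes the proof.
\end{proof}

\end{document}
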